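# Growth and fluctuations of molecularly thin wetting films at and above the spreading threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a monolayer creeping out of a liquid reservoir, in the lattice gas model of Burlatsky et al., without assuming a flat front or a mean-field closure. For a positive spreading parameter we prove the $\sqrt t$-law on substrates of arbitrary width, and show that the edge fluctuates on the scale $t^{1/4}$, up to logarithms. At the spreading threshold the predicted prefactor of $\sqrt t$ vanishes, and we prove that the film still grows, with exponent $1/3$. For a single row we find the exact distribution of the film length throughout the critical window.

## I. Introduction

A wetting liquid is often preceded on a solid by a film one molecule thick, whose extension grows as $\sqrt t$ [3]. Burlatsky et al. [1,2] explained this behavior by treating the film as a hard-core lattice gas, fed by the bulk liquid and held together by a restoring force on its boundary particles. Their main result, for capillary rise geometry, is the mean extension $\sqrt{2A_mDt}$, where $D$ is the diffusion coefficient and

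$$\sqrt{\frac{\pi A_m}{2}}\;e^{A_m/2}\,\operatorname{erf}\sqrt{\frac{A_m}{2}}=\frac{1-e^{-\beta s}}{e^{\beta W}-1}.\tag{1}$$

Here $\beta$ is the inverse temperature, $W$ the effective surface energy of the edge, and $s$ the microscopic spreading parameter. The derivation discards fluctuations along the front, factorizes correlations and assumes self-similarity. It gives no estimate of its error, and it yields no growth at $s=0$.

In this paper we remove these three assumptions and go beyond the leading order. We obtain three results.

1. For $s>0$ the edge lies within $t^{1/4}$ of $\sqrt{2A_mDt}$, up to logarithms and uniformly in the width of the substrate. The exponent $1/4$ cannot be lowered.
2. For $s=0$ the film grows as $t^{1/3}$, again up to logarithms and uniformly in the width.
3. For the one-row process analyzed in [1], the $\sqrt t$-law is the limit of a more general law, valid for $|s|$ of order $t^{-1/3}$. We obtain this law in closed form.

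Section II reviews earlier work. In Section III we define the model, derive its basic relations and treat the three regimes in turn. Section IV contains a summary and a discussion of the limitations.

## II. An overview of analytical and numerical results

The model of [1,2] was extended to explicit attractions between the particles by Oshanin et al. [4] and by Popescu and Dietrich [5]. Their analytical treatments rest on mean-field approximations and concern the prefactor of $\sqrt t$. Roughening of the front has been studied in a different, Ising-type lattice gas, through simulations and a continuum description [6,7].

Rigorous results exist for related systems. Landim, Olla and Volchan [8] proved the $\sqrt t$-law for a driven tracer on an infinite line. Stefan problems have been derived from particle dynamics in [9]. Blore, Flynn and Hambly [10] obtained deviation bounds on the scale $t^{1/4}$ for a one-dimensional front associated with the supercooled Stefan problem. In the physics literature, the variance of a driven tracer was computed to second order in the force, and its nonlinear response has been treated for general single files [11]. These works do not cover a two-dimensional film with biased boundary particles, or its spreading threshold.

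The closest precedent for our threshold results comes from DNA unzipping. Marenduzzo et al. [12] found the exponent $1/3$ at the critical force, by simulation and by a scaling argument in which friction is proportional to length. The same mechanism operates here.

For $s>0$ we use Yau's relative entropy method [13], with normalized occupation variables and an integration by parts taken from Jara and Menezes [14]. The usual form of the method leads to an inequality $\dot{\mathcal H}\le C\mathcal H/t+\dots$ with a large constant $C$, which is useless for a film starting from zero length. We avoid this by constructing a trial measure for which the leading terms have a definite sign. All estimates needed are derived below.

## III. Analytical description of the monolayer

### A. The model

We set the lattice spacing and $D$ equal to one. The substrate consists of $w\ge1$ rows, labeled by $y$ with periodic boundary conditions. Row $y$ has $L_y\ge0$ interior sites $x=1,\dots,L_y$, with occupations $\eta_{x,y}\in\{0,1\}$, and a boundary particle at $x=L_y+1$. Initially all $L_y=0$. There are three kinds of moves.

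- **Exchange with the bulk liquid.** If $L_y\ge1$, site $(1,y)$ is filled at rate $\rho_0$ when empty, and emptied at rate $1-\rho_0$ when occupied.
- **Hopping in the film.** Neighboring interior sites, in the same row or in adjacent rows, exchange their contents at rate one.
- **Motion of the boundary particles.** A boundary particle advances at rate $p$, leaving a vacant interior site behind it. It retreats at rate $q$ if the last interior site exists and is vacant.

Thus each row has its own edge, and no particle leaves the film sideways. For $w=1$ this is the one-dimensional process of [1]. The energies of [1] enter through

$$v=1-\rho_0=e^{-\beta E_\downarrow},\qquad u=p/q=e^{-\beta W},\qquad s=E_\downarrow-W,$$

with $0<u,v<1$. We put $\rho_1=1-u$, so that $\rho_0-\rho_1=u-v$ and $u/v=e^{\beta s}$.

All rows have the same law, so we omit the index $y$. Brackets denote averages, and

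$$\ell=\langle L\rangle,\qquad \Delta=1+\langle|L-\ell|\rangle,\qquad P_k=\mathrm{Prob}(L=k).$$

Positive constants $c,C$ may depend on $p,q,\rho_0$, but never on $w$ or $t$.

### B. Basic equations

**Equilibrium.** Let $\sigma=(L,\eta)$ be the state of a row. The dynamics obeys detailed balance with respect to the product over rows of

$$\mu(\sigma)=e^{\beta sL}\prod_{x\le L}\rho_0^{\eta_x}v^{1-\eta_x}.\tag{2}$$

For $s<0$ this measure is finite, so the lengths converge in law to independent geometric variables with ratio $e^{\beta s}$.

**A closed identity.** Define

$$G=\sum_{x\le L}x\eta_x+\frac Lq,\qquad M=\sum_{x\le L}\eta_x,\qquad\text{so that}\quad G\ge M^2/2 .$$

For $L\ge1$, hops along the row give $G$ the drift $\eta_1-\eta_L$. The reservoir gives $\rho_0-\eta_1$, and the boundary particle gives $u-1+\eta_L$. The occupation variables cancel in the sum. For $L=0$ the drift is $u$. Hence the one-row generator $\mathcal L$ satisfies

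$$\mathcal LG=u-v+v\,\mathbf 1_{L=0}.\tag{3}$$

Lateral hops conserve $\sum_yG_y$. Therefore $d\langle G\rangle/dt=u-v+vP_0$ for every $w$.

**Entropy balance.** We compare the law of the film with products over rows of trial measures

$$\nu(\sigma)=\pi_L\prod_{x\le L}r_x^{\eta_x}v_x^{1-\eta_x},\qquad v_x=1-r_x,\quad r_0=\rho_0 .\tag{4}$$

These may depend on time and need not be normalized. We require that $r_x$ be monotone in $x$, that $c\le r_x\le1-c$, and that $c\le\pi_{k+1}/\pi_k\le C$.

Let $\mathbf P$ be the law of the whole film, and $f$ the density of the one-row law with respect to $\nu$. With $\mathsf c(\sigma,\sigma')$ the one-row rates, set

$$\mathcal H=\frac1w\sum\mathbf P\ln\frac{\mathbf P}{\nu^{\otimes w}},\qquad \mathcal E=\sum_{\sigma,\sigma'}\nu(\sigma)\,\mathsf c(\sigma,\sigma')\Big(\sqrt{f(\sigma')}-\sqrt{f(\sigma)}\Big)^2 .$$

Jensen's inequality, applied to a sum over rows, gives for a one-row function $F$

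$$\langle F\rangle\le\mathcal H+\ln\sum_\sigma\nu(\sigma)e^{F(\sigma)} .\tag{5}$$

Now differentiate $\mathcal H$ and use $\ln b\le2(\sqrt b-1)=b-1-(\sqrt b-1)^2$. Lateral hops preserve $\nu^{\otimes w}$, so they contribute only negative squares, which we drop. In the remaining squares we sum over the rows that do not move, using

$$\sum_i(\sqrt{a_i}-\sqrt{b_i})^2\ge\Big(\sqrt{\textstyle\sum a_i}-\sqrt{\textstyle\sum b_i}\Big)^2 .$$

The outcome is

$$\dot{\mathcal H}\le-\mathcal E+\big\langle\mathcal L^*\nu/\nu-\partial_t\ln\nu\big\rangle,\tag{6}$$

where $\mathcal L^*\nu$ is the right-hand side of the one-row master equation evaluated on $\nu$.

To justify these steps, first cap the lengths, which makes the state space finite. Since $L(t)$ is dominated by a Poisson variable of mean $pt$, the entropy and the averages converge when the cap is removed. Fatou's lemma applies to $\mathcal E$. Differential inequalities are understood in time-integrated form.

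**Dissipation and the length distribution.** Put $\phi_k=\sqrt{P_k/\pi_k}$. We claim that

$$\sum_{k\ge0}\frac{\pi_k}{k+1}(\phi_{k+1}-\phi_k)^2\le C\mathcal E .\tag{7}$$

Let $f_k$ be the restriction of $f$ to length $k$. Then $\phi_k$ is the $L^2$ norm of $\sqrt{f_k}$ under the Bernoulli product in (4). Let $f^0_{k+1}$ be $f_{k+1}$ evaluated with the last site emptied. By the triangle inequality,

$$|\phi_{k+1}-\phi_k|\le\Big\|\sqrt{f^0_{k+1}}-\sqrt{f_k}\Big\|+\Big\|\sqrt{f_{k+1}}-\sqrt{f^0_{k+1}}\Big\| .$$

The square of the first norm, times $p\pi_k$, is the part of $\mathcal E$ due to advances from length $k$.

For the second norm, flip site $k+1$ by carrying its content to site 1, flipping it there and carrying it back. This takes $2k+1$ moves and uses each bond twice. Each intermediate configuration is a bijective image of the original one. Their weights agree within a bounded factor, because $\sum|r_{x+1}-r_x|\le1$. By the Cauchy–Schwarz inequality, $\pi_k$ times the squared norm is at most $C(k+1)$ times the hopping and reservoir part of $\mathcal E$ at length $k+1$. Summing over $k$ gives (7).

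We need one consequence of (7). *If $\pi_k$ varies by at most a factor 2 on $|k-\ell|\le100\Delta$, then*

$$\mathcal E\ge\frac{c}{\Delta^2(\ell+\Delta)} .\tag{8}$$

Indeed, Markov's inequality gives a $k_1$ with $|k_1-\ell|\le2\Delta$ and $P_{k_1}\ge1/(10\Delta)$. There is also a $k_2\in[k_1,k_1+90\Delta]$ with $P_{k_2}\le1/(90\Delta)$. Hence $\pi_{k_1}(\phi_{k_1}-\phi_{k_2})^2\ge c/\Delta$. By (7) and the Cauchy–Schwarz inequality, the same quantity is at most $C\Delta(\ell+\Delta)\mathcal E$.

### C. Solution above the spreading threshold

Let $s>0$, and let $\gamma=\sqrt{2A_m}$, with $A_m$ the positive root of (1). For $z\ge0$ define

$$g(z)=\frac{\gamma\rho_1}{2}e^{(\gamma^2-z^2)/4},\qquad\hat\rho(z)=\rho_0-\int_0^zg,\qquad\hat v=1-\hat\rho,\qquad\hat m=g/\hat\rho .$$

Equation (1) is the statement $\hat\rho(\gamma)=\rho_1$. The function $\hat\rho$ is the profile of [1], continued beyond the edge. It stays bounded away from zero, since $\int_\gamma^\infty g<\int_\gamma^\infty zg/\gamma=\rho_1$.

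We also need

$$\Psi(z)=\int_\gamma^z\ln(\hat v/u)\;\ge\;c\min\{(z-\gamma)^2,|z-\gamma|\}.\tag{9}$$

The bound holds because $\Psi''=g/\hat v>0$ and $\Psi(\gamma)=\Psi'(\gamma)=0$.

**The trial measure.** Set $T=t+T_0$, where $T_0\ge3$ will be fixed below. In (4) choose

$$r_x=\hat\rho(x/\sqrt T),\qquad \pi_L=e^{-\sqrt T\,\Psi(0)}\prod_{x=1}^L\frac{u}{v_x+m_x/q},\tag{10}$$

where $d_x=r_{x+1}-r_x$ and $m_x=-d_x/r_x$. The terms $m_x/q$ are designed to remove the occupation of the last site from (6).

The derivatives of $\hat\rho$ have Gaussian decay, and $r_x$ samples a solution of the heat equation. Taylor expansion gives, uniformly in $x$,

$$d_x=O(T^{-1/2}),\qquad d_x-d_{x-1}=O(T^{-1}),\qquad m_x=T^{-1/2}\hat m(x/\sqrt T)+O(T^{-1}),$$

together with

$$\sum_xm_x=O(1),\qquad\sum_x|\dot m_x|=O(T^{-1}),\qquad\sum_x|\dot r_x-d_x+d_{x-1}|=O(T^{-3/2}).$$

We now replace sums by integrals. We use $\dot v_x=-xg(x/\sqrt T)/(2T^{3/2})$ and $\Psi(0)=\int_0^\gamma z'g/\hat v\,dz'$. With $z=L/\sqrt T$, and uniformly in $L$,

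$$-\ln\pi_L=\sqrt T\,\Psi(z)+O(1),\qquad-\partial_t\ln\pi_L=-\frac1{\sqrt T}\int_\gamma^z\frac{z'g}{2\hat v}\,dz'+O(T^{-1}).\tag{11}$$

In particular $\ln\sum_k\pi_k\le C\ln T$.

**The source term in (6).** Let $\omega_x=(\eta_x-r_x)/(r_xv_x)$. Inspection of the four states of the bond $(x,x+1)$ shows that it contributes

$$d_x(\omega_x-\omega_{x+1})-d_x^2\,\omega_x\omega_{x+1}$$

to $\mathcal L^*\nu/\nu$. The reservoir contributes $-d_0\omega_1$. For $L\ge1$ these add up to

$$\sum_{x=1}^L(d_x-d_{x-1})\omega_x-d_L\omega_L-\sum_{x=1}^{L-1}d_x^2\,\omega_x\omega_{x+1}.\tag{12}$$

By (10), $p\pi_{L-1}/\pi_L=qv_L+m_L$. The boundary particle therefore contributes

$$\frac{1-\eta_L}{v_L}\Big(p\frac{\pi_{L-1}}{\pi_L}-qv_L\Big)+qv_{L+1}\frac{\pi_{L+1}}{\pi_L}-p\;=\;d_L\omega_L+m_L-m_{L+1}\frac{\pi_{L+1}}{\pi_L}.\tag{13}$$

The terms $d_L\omega_L$ in (12) and (13) cancel exactly. For $L=0$ only the last term of (13) occurs, and adding $m_0\ge0$ gives an upper bound of the same form.

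Next, $\partial_t\ln\nu=\sum\dot r_x\omega_x+\partial_t\ln\pi_L$. This cancels the first sum in (12), up to $O(T^{-3/2})$. Put $b_x=d_x\omega_x$. Replacing $d_x^2$ by $d_xd_{x+1}$ costs $O(1/T)$ in total. Using (11), we arrive at

$$\dot{\mathcal H}\le-\mathcal E+\frac{\langle\Phi(L/\sqrt T)\rangle}{\sqrt T}-\Big\langle\sum_{x=1}^{L-1}b_xb_{x+1}\Big\rangle+\frac CT,\tag{14}$$

$$\Phi(z)=\hat m\Big(1-\frac u{\hat v}\Big)-\int_\gamma^z\frac{z'g}{2\hat v}\,dz' .$$

**The edge term is nonpositive.** Let $j=\hat m-z/2$. From $g'=-zg/2$ we get $\hat m'=\hat mj$ and $j'=\hat mj-1/2$. Now $j(\gamma)=0$, and $j'<0$ at every zero of $j$. Hence $j$ has the sign of $\gamma-z$. Differentiating $\Phi$ gives

$$\Phi'=\frac{\hat m}{\hat v}\Big[\rho_1\,j+g\,\frac{u-\hat v}{\hat v}\Big].$$

Both terms in the bracket have the sign of $\gamma-z$, and $\Phi(\gamma)=0$. Thus $\Phi\le0$ everywhere.

**The quadratic term.** For $0<\alpha\le1/2$ introduce a running average, taken from the edge inwards:

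$$h_L=0,\qquad h_{x-1}=(1-\alpha)h_x+\alpha b_x .$$

Note that $h_x$ depends only on $L$ and $\eta_{x+1},\dots,\eta_L$. Put $b_0=\omega_0=0$. Summation by parts gives

$$\sum_{x=1}^{L-1}b_xb_{x+1}=\sum_{x=1}^Lb_xh_x+\frac{1-\alpha}{\alpha}\sum_{x=1}^Lh_x(b_x-b_{x-1}).\tag{15}$$

Squaring the recursion and summing over $1\le x\le L$ gives

$$\sum b_xh_x\ge\sum h_x^2-\alpha\sum b_x^2\ge\sum h_x^2-C\alpha T^{-1/2}.\tag{16}$$

In the last sum of (15) write $b_x-b_{x-1}=d_xI_x+e_x\omega_{x-1}$, where

$$I_x=\omega_x-\omega_{x-1}+d_{x-1}\omega_{x-1}\omega_x,\qquad e_x=d_x-d_{x-1}-d_xd_{x-1}\omega_x=O(1/T).$$

Consider first $I_x$. Let $F$ be supported on $L\ge x$ and independent of $\eta_{x-1},\eta_x$. For $x\ge2$, a check on the four states of the bond gives

$$\langle FI_x\rangle=\sum_\sigma\nu(\sigma)F(\sigma)\frac{\eta_{x-1}(1-\eta_x)}{r_{x-1}v_x}\,\big[f(\sigma')-f(\sigma)\big],$$

where $\sigma'$ is $\sigma$ with the two sites exchanged. For $x=1$ the same holds with the fraction replaced by $(1-\eta_1)/v_1$, and $\sigma'$ obtained by flipping site 1. Take $F=h_xd_x/\alpha$, factor $f(\sigma')-f(\sigma)$ as a difference of squares, and apply Young's inequality. Each bond occurs once, so

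$$\frac1\alpha\Big|\Big\langle\sum h_xd_xI_x\Big\rangle\Big|\le\frac{\mathcal E}2+\frac C{\alpha^2T}\Big\langle\sum h_x^2\Big\rangle .\tag{17}$$

Consider next $S=\sum h_xe_x\omega_{x-1}$. Under $\nu$ at fixed $L$, this is a martingale when the sites are revealed from the edge inwards. By Hoeffding's lemma, $\exp(\lambda S-C\lambda^2T^{-2}\sum h_x^2)$ has conditional mean at most one, for every real $\lambda$. Apply (5) to the exponent, with $\lambda=-(1-\alpha)\alpha^{-1}T\ln T$. This gives

$$-\frac{1-\alpha}\alpha\langle S\rangle\le\frac{\mathcal H+C\ln T}{T\ln T}+\frac{C\ln T}{\alpha^2T}\Big\langle\sum h_x^2\Big\rangle .\tag{18}$$

Choose $\alpha=K\sqrt{\ln T/T}$. We take $K$ so large that the coefficients of $\langle\sum h_x^2\rangle$ in (17) and (18) add up to at most one. These terms are then absorbed by (16). Finally we fix $T_0$ so that $\alpha\le1/2$.

**The growth law.** Equations (14)–(18) and $\Phi\le0$ give

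$$\dot{\mathcal H}\le-\frac{\mathcal E}2+\frac{\mathcal H}{T\ln T}+\frac{C\sqrt{\ln T}}T .$$

The initial value $\mathcal H(0)=\sqrt{T_0}\,\Psi(0)$ is a constant. Integrating the inequality for $\mathcal H/\ln T$ bounds $\mathcal H$ from above. Equation (5) with $F=0$ gives $\mathcal H\ge-C\ln T$, and a second integration then bounds $\int\mathcal E$:

$$\mathcal H(t)\le C\ln^{3/2}T,\qquad\int_0^t\mathcal E\,dt'\le C\ln^{3/2}T .\tag{19}$$

Take $F=\frac12\sqrt T\,\Psi(L/\sqrt T)$ in (5). By (9) and (11) the logarithm in (5) is $O(\ln T)$, so $\langle\Psi\rangle\le CT^{-1/2}\ln^{3/2}T$. By (9),

$$\langle|L-\gamma\sqrt T|\rangle\le C\sqrt T\,\big(\langle\Psi\rangle^{1/2}+\langle\Psi\rangle\big)\le CT^{1/4}\ln^{3/4}T .$$

This bound also yields a lower bound on the fluctuations. By (10), on the range $|k-\ell|\le100\Delta$ we have $\ln(\pi_{k+1}/\pi_k)=O(T^{-1/4}\ln^{3/4}T)$. So (8) applies whenever $\Delta\le c_0T^{1/4}\ln^{-3/4}T$, with $c_0$ small. Whether or not this condition holds,

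$$\Delta^{-2}\le C\sqrt T\,\mathcal E+CT^{-1/2}\ln^{3/2}T .$$

We integrate over $[t,2t]$, and use (19) and the convexity of $\Delta^{-2}$. This proves our first result.

> **Result 1.** Let $s>0$. There are constants $c,C,t_0$ such that, for every width $w$ and all $t\ge t_0$,
> $$\big\langle|L(t)-\sqrt{2A_mt}\,|\big\rangle\le C\,t^{1/4}\ln^{3/4}t,\tag{20}$$
> $$\frac1t\int_t^{2t}\big\langle|L(t')-\ell(t')|\big\rangle\,dt'\ge c\,t^{1/4}\ln^{-3/4}t .\tag{21}$$

The density profile follows with the same accuracy. For numbers $|\varphi_x|\le1$, let $S_\varphi=\sum_{x\le L}\varphi_x(\eta_x-r_x)$. Apply (5) and Hoeffding's lemma to $F=\lambda|S_\varphi|-\lambda^2L/8$, with $\lambda=T^{-1/4}\ln^{3/4}T$. This gives $\langle|S_\varphi|\rangle\le Ct^{1/4}\ln^{3/4}t$. In particular, the mass per row equals

$$\sqrt t\int_0^\gamma\hat\rho=\rho_1e^{A_m/2}\sqrt{2A_mt}$$

up to a mean absolute error of that size, in agreement with the prediction of [1].

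### D. Solution at the spreading threshold

Let $s=0$ and take $\nu=\mu$, so that $\pi_k=1$. Then $\mathcal H(0)=0$, and (6) reads $\dot{\mathcal H}\le-\mathcal E$. Equation (5) with $F=-L/(1+t)$, together with $\ell\le pt$, gives

$$\int_0^t\mathcal E\,dt'\le-\mathcal H(t)\le p+\ln(2+t).\tag{22}$$

Since $\Delta\le1+2\ell$, Eq. (8) gives $\mathcal E\ge c(1+\ell)^{-3}$. By (22) and convexity, the average of $1+\ell$ over $[t,2t]$ is at least $c(t/\ln t)^{1/3}$.

For an upper bound, note that for every integer $N\ge1$ some $k<N$ has $P_k\le1/N$. By (7),

$$\sqrt{P_0}\le N^{-1/2}+CN\sqrt{\mathcal E}.$$

If $\mathcal E\le1$, optimizing over $N$ gives $P_0\le C\mathcal E^{1/3}$. If $\mathcal E>1$ this bound is trivial. Equations (3) and (22) and Hölder's inequality now give

$$\langle G\rangle=v\int_0^tP_0\,dt'\le C\,t^{2/3}\ln^{1/3}t .$$

It remains to pass from $G$ to $L$. Choose $c>0$ with $e^c(v+\rho_0/e)<1$, and take $F=cL-M$ in (5). The sum in (5) converges and $\mathcal H\le0$, so

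$$c\ell\le\langle M\rangle+C\le\sqrt{2\langle G\rangle}+C .$$

> **Result 2.** Let $s=0$. There are constants $c,C,t_0$ such that, for every width $w$ and all $t\ge t_0$,
> $$\ell(t)\le C\,t^{1/3}\ln^{1/6}t,\qquad\frac1t\int_t^{2t}\ell(t')\,dt'\ge c\,t^{1/3}\ln^{-1/3}t .\tag{23}$$

### E. Solution in the critical window for a single row

Now let $w=1$ and fix $p$ and $q$. We let $n\to\infty$ and vary $\rho_0$ so that $n\beta s\to\theta\in\mathbb R$. Then $n(u-v)/u\to\theta$. Put

$$\kappa=\frac u{\rho_1}=\frac1{e^{\beta W}-1},\qquad t=\frac{n^3\tau}\kappa,\qquad X=\frac Ln,\qquad Z=\frac{2G}{\rho_1n^2}.$$

In this subsection constants are independent of $n$, and uniform on bounded intervals of $\tau$.

**Moments.** Let $B=\mathcal LG^2-2G\mathcal LG$, the sum of the squared jumps of $G$ weighted by their rates. Up to a bounded term, $B$ is the number of neighboring interior sites with unequal occupations. Hence

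$$B\le2M+C\le C(1+\sqrt G).$$

Since $G=0$ when $L=0$, Eq. (3) gives $\mathcal LG^2=2(u-v)G+B$. Thus $d\langle Z^2\rangle/d\tau\le C(1+\langle Z^2\rangle)$, and so $\langle Z^2\rangle\le C$.

**Local equilibrium.** Let $o$ be the initial state, for which $\mu(o)=1$. By detailed balance, the transition probabilities satisfy

$$P_t(o,\sigma)=\mu(\sigma)P_t(\sigma,o)\le\mu(\sigma).\tag{24}$$

Fix a small $\epsilon>0$. Call a state of length $k$ typical if

$$\Big|\sum x(\eta_x-\rho_0)\Big|\le\epsilon(k+n)^2\quad\text{and}\quad|B-2\rho_0vk|\le\epsilon(k+n).$$

By the bounded differences inequality, the atypical states of length $k$ have $\mu$-weight at most $Ce^{\beta sk-c\epsilon^2(k+n)}$. Since $\beta s=O(1/n)$, Eq. (24) shows that they contribute $o(1)$ to $\langle1+L^2\rangle$, uniformly in time. On typical states, for large $n$,

$$|Z-X^2|\le C\epsilon(1+X)^2,\qquad|B/n-2\rho_1uX|\le C\epsilon(1+X).$$

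In particular $X^2\le C(1+Z)$ on these states, so $\langle X^2\rangle\le C$. As $\epsilon$ is arbitrary, for each $\tau$ we have, in probability,

$$Z-X^2\to0,\qquad B/n-2\rho_1uX\to0 .\tag{25}$$

**The film does not stick at zero length.** The identity in (24), and the Markov property at the first visit to $o$, give

$$\int_0^tP_{t'}(o,\sigma)\,dt'\le\mu(\sigma)\int_0^tP_{t'}(o,o)\,dt'=\mu(\sigma)\,\frac{\langle G(t)\rangle-(u-v)t}{v}\le Cn^2\mu(\sigma).$$

The equality here follows from (3). Summing over lengths below $\delta n$, with $\delta\le1$, we obtain

$$\int_0^\tau\mathrm{Prob}(X<\delta)\,d\tau'\le C(\delta+1/n).\tag{26}$$

**The limiting equation.** Let $F(0)=0$, and let $F'$ be smooth with compact support in $(0,\infty)$. The jumps of $Z$ are $O(n^{-2})$, and $B=O(n)$ where $Z$ is bounded. Taylor's formula and (3) give

$$\frac{n^3}\kappa\mathcal LF(Z)=\frac{2n(u-v)}uF'(Z)+\frac{2B}{\rho_1un}F''(Z)+O(n^{-2}).\tag{27}$$

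The right-hand side is bounded, so the functions $\tau\mapsto\langle F(Z)\rangle$ are uniformly Lipschitz. Together with the moment bound and (25), this shows that every sequence has a subsequence along which the law of $X$ converges for all $\tau$. The limits $Q_\tau$ are weakly continuous in $\tau$.

Write $\chi(x)=2F'(x^2)$, so that $F(x^2)=\int_0^xx'\chi(x')\,dx'$. Equations (25) and (27) yield

$$\int F(x^2)\,Q_\tau(dx)=\int_0^\tau d\tau'\int(\chi'+\theta\chi)\,Q_{\tau'}(dx).\tag{28}$$

For $\lambda>0$ define $U(x)=\lambda\int_0^\infty e^{-\lambda\tau}Q_\tau((x,\infty))\,d\tau$. Taking the Laplace transform of (28) and integrating by parts gives

$$\int_0^\infty U\,(\lambda x\chi-\chi''-\theta\chi')\,dx=0 .$$

The test function $\chi$ is arbitrary. Hence $U$ is a weak solution, and therefore a smooth solution, of

$$U''-\theta U'=\lambda xU\qquad(x>0).\tag{29}$$

By (26), $U(0+)=1$. The substitution $U=e^{\theta x/2}\tilde U$ turns (29) into Airy's equation, and boundedness of $U$ excludes the growing solution. So $U$ is uniquely determined. By uniqueness of Laplace transforms and continuity in $\tau$, so is $Q_\tau$. The whole sequence therefore converges. Its mean converges too, because $\langle X^2\rangle\le C$.

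For $\theta=0$ the transform can be inverted. The function $\Gamma(\frac13,x^3/9\tau)/\Gamma(\frac13)$, with $\Gamma(\cdot,\cdot)$ the upper incomplete gamma function, is annihilated by $x\partial_\tau-\partial_x^2$. It equals one at $x=0$ and vanishes as $\tau\to0$ for $x>0$. Its transform is thus the same solution of (29). Setting $\tau=1$, we obtain our last result.

> **Result 3.** Let $w=1$ and fix $p,q$. Let $t\to\infty$ with $\beta s\,(\kappa t)^{1/3}\to\theta\in\mathbb R$. Then $L(t)/(\kappa t)^{1/3}$ converges in law, together with its mean, to $Q_1$. The weakly continuous family $Q_\tau$ is determined by
> $$\lambda\int_0^\infty e^{-\lambda\tau}Q_\tau((x,\infty))\,d\tau=e^{\theta x/2}\,\frac{\mathrm{Ai}\big(\lambda^{1/3}x+\theta^2/(4\lambda^{2/3})\big)}{\mathrm{Ai}\big(\theta^2/(4\lambda^{2/3})\big)} .\tag{30}$$
> At $s=0$, the variable $L^3/(9\kappa t)$ converges in law to a Gamma variable of shape $1/3$ and unit scale.

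Restoring the lattice spacing $a$ and the diffusion coefficient, the mean extension at the threshold is asymptotically

$$\frac{\Gamma(2/3)}{\Gamma(1/3)}\left(\frac{9aDt}{e^{\beta W}-1}\right)^{1/3}.\tag{31}$$

The two limits of (30) reproduce the known regimes.

- For $\theta\to+\infty$ with $x=\xi\sqrt\theta$, the right-hand side tends to $e^{-\lambda\xi^2/2}$. This is the transform of a sharp front at $x^2=2\theta\tau$, that is, $L^2=2\kappa\beta st$. It agrees with (1), which gives $A_m\simeq\kappa\beta s$ for small $s$.
- For $\theta\to-\infty$ with $x=\xi/|\theta|$, it tends to $e^{-\xi}$. This is the continuum form of the equilibrium law (2).

The Airy ratio in (30) is known in another setting. Kearney and Majumdar [15] obtained it as the Laplace transform of the area under a drifted Brownian motion up to its first passage through zero.

## IV. Summary and discussion

We have analyzed the spreading model of [1] in capillary rise geometry directly from its microscopic rules. Above the threshold, the predicted prefactor of $\sqrt t$ is exact for every width, although the rows have separate edges and exchange particles. The flatness of the front on the scale $\sqrt t$, assumed in [1], is a consequence of the dynamics, and the fluctuation exponent is $1/4$. At the threshold the film grows with exponent $1/3$. For a single row, Eq. (30) joins partial wetting to the $\sqrt t$-law across a window $\beta|s|\sim(\kappa t)^{-1/3}$.

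The threshold behavior has a simple interpretation. Equation (28) is the weak form of

$$\partial_\tau Q=\partial_x\big[x^{-1}(\partial_xQ-\theta Q)\big].$$

The edge thus behaves as a Brownian particle, pulled by the force $s$, whose friction is proportional to the length of the film. The friction arises because every vacancy created at the edge must cross the film to be filled. The force alone gives $L^2\sim st$, and thermal noise alone gives $L^3\sim t$. The mean-field theory retains only the first effect.

Several limitations remain. Results 1 and 2 determine the exponents only up to logarithms, and their lower bounds are time averages. The exact distribution is established only for $w=1$. As in [1], cohesion enters solely through the bias of the boundary particles. We include neither explicit attraction nor a line tension between adjacent rows. Either could change the fluctuation and threshold exponents on a wide substrate, so our values need not coincide with those of the Ising-type models of [6,7]. Circular droplets are not treated.
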